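\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Counting zeros of analytic functions]{Counting zeros of analytic functions with fast decaying Taylor coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the Borichev--Frank--Volberg bound on the number of zeros of a function from an analytic quasianalytic Gevrey class, with the full dependence on all parameters and with one exponent improved. The proof uses partial fractions, Cauchy's inequality and the three circles theorem.
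\end{abstract}

\maketitle

\section{Introduction and main results}

A Schr\"odinger operator on the half-line with a complex potential may have infinitely many eigenvalues even when the potential decays faster than every power. Na{\u\i}mark \cite{Na} ruled this out for exponentially decaying potentials. Pavlov \cite{Pa1,Pa2} discovered that decay like $e^{-c\sqrt x}$ is already enough, and that the square root cannot be replaced by a smaller power. The same threshold holds for Jacobi matrices \cite{GoEg}. The eigenvalues correspond to zeros of an analytic function, and in Na{\u\i}mark's case this function continues across the boundary, so that Jensen's formula counts them. In Pavlov's case it is only quasianalytic there.

Borichev, Frank and Volberg \cite{BFV} made Pavlov's theorem quantitative by bounding the number of zeros of Gevrey functions in the closed unit disc. They start from Dyn'kin's pseudoanalytic extension \cite{Dy} and combine two separate arguments. One rests on a $\bar\partial$-correction and estimates of Green's functions. The other is an iteration of harmonic measure estimates in the spirit of \cite{Bo}.

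A shorter route, which also covers general quasianalytic weights, was found by S.~Sodin \cite{So}. He locates a cluster of zeros near one boundary point and deduces, after a rotation, that many derivatives of $\sum\hat f(n)\cos(\sqrt n\,s)$ are small at $s=0$. He propagates this smallness by Bang's method \cite{Ba} until it contradicts a lower bound due to Nazarov. For the non-critical Gevrey classes the resulting exponent is twice that of \cite{BFV}.

Here we prove the whole theorem of \cite{BFV} by one elementary argument. Its outline is borrowed from \cite{So}: an auxiliary function of a square root variable is tiny near the origin, is not small at a controlled distance from it, and these two facts are incompatible. The new ingredient is the product \eqref{R}, which uses all the zeros at once, wherever they lie. Thanks to it no cluster has to be selected, the lower bound comes from the same inequality as the upper bound, and the auxiliary function is a polynomial. Thus the classical chain of discs replaces the theory of quasianalytic functions. Testing Taylor coefficients against sequences built from the zeros is an old idea; see \cite{BEK} for a multiple zero at $1$, and compare the generating functions of Tur\'an's power sum method \cite{Tu}.

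\subsection{Gevrey classes in the unit disc}

Let $f(z)=\sum_{n\ge0}\hat f(n)z^n$ be analytic in the unit disc $\bD$ and smooth up to the boundary. We write $N_f$ for the number of its zeros in $\overline\bD$, counted with multiplicity. For $\beta\ge0$ put
$$
\gamma=\frac{1+\beta}{2+\beta}\in\Bigl[\frac12,1\Bigr).
$$
Following \cite{BFV}, we say that $f\in\mathfrak A_\beta$ if, for some $a_f,a'_f>0$,
\begin{equation}\label{gevrey}
|\hat f(n)|\le a'_f\exp(-a_fn^\gamma),\qquad n\ge0.
\end{equation}
A number $\beta_0>0$ is fixed throughout. The result is easiest to read when both parameters in \eqref{gevrey} are of order one.

\begin{theorem}\label{main1}
Suppose that $0\le\beta\le\beta_0$, that $f\in\mathfrak A_\beta$ with $a_f\asymp a'_f\asymp1$, and that $|f(0)|\ge e^{-A}$, where $A\ge1$. Then
$$
N_f\le\begin{cases}
\exp(c\sqrt A),& A\beta^2\le1,\\
e^{c/\beta}(A\beta^2)^{1+1/\beta},& A\beta^2\ge1,
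\end{cases}
$$
where $c$ depends only on $\beta_0$ and on the implied constants.
\end{theorem}

This contains \cite[Theorem 1.1]{BFV}, where the second line is replaced by the two weaker bounds $e^{c/\beta}(A\beta^2)^{1+2/\beta}$ and $e^{c/\beta}A^{1+1/\beta}$, for $A\le\beta^{-4}$ and $A\ge\beta^{-4}$ respectively. For arbitrary $a_f$ and $a'_f$ the relevant quantities are
$$
d=a_f^{-1/\gamma},\qquad A'=A+\log(a'_fd^2).
$$

\begin{theorem}\label{main}
Suppose that $f\in\mathfrak A_\beta$, $|f(0)|\ge e^{-A}$ and $A'\ge1$.
\begin{enumerate}
\item[(a)] For $\beta=0$ we have, with an absolute constant $c$,
$$
N_f\le\frac cd\min(A'd,1)\exp(c\sqrt{A'd}).
$$
\item[(b)] For $0<\beta\le\beta_0$ the following three bounds hold, with $c=c(\beta_0)$:
\begin{align}
N_f&\le cA'\bigl(1+(A'd^{1+\beta})^{1/\beta}\bigr),\label{b1}\\
N_f&\le cd^{-(1+\beta)}\exp(c\sqrt{A'd}),\label{b2}\\
N_f&\le e^{c/\beta}d^{-(1+\beta)}\max\bigl((A'd^{1+\beta}\beta^2)^{(1+\beta)/\beta},1\bigr).\label{b3}
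\end{align}
\end{enumerate}
\end{theorem}

The main theorem of Borichev, Frank and Volberg \cite[Theorem 1.2]{BFV} consists of (a), of \eqref{b1}, of \eqref{b2} for $A'd\beta^2\le1$, and of \eqref{b3} for $A'd\beta^2\ge1$ with the larger exponent $(2+\beta)/\beta$. We obtain all these bounds by substitution in a single inequality.

\begin{theorem}\label{weighted}
Let $1\le A\le B$ and $h>0$, and let $p\colon[0,\infty)\to[0,\infty)$ be a concave function such that
\begin{equation}\label{weight}
h\sqrt x\le p(x)+B,\qquad x\ge0.
\end{equation}
If $f(0)\ne0$ and
\begin{equation}\label{norm}
\sum_{n\ge0}|\hat f(n)|e^{p(n)}\le e^A|f(0)|,
\end{equation}
then $N_f\le CB\exp(C\sqrt A/h)$ with an absolute constant $C$.
\end{theorem}

\subsection{Non-selfadjoint Jacobi matrices}

Let us recall what these bounds mean in spectral theory. Let $J$ be a tridiagonal matrix on $\ell^2(\mathbb N_0)$ with diagonal $(b_n)$ and off-diagonals $(a_n)$, $(c_n)$, where $a_n-1/2$ and $c_n-1/2$ are summable and
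$$
|2b_n|+|4a_nc_n-1|\le De^{-n^\gamma},\qquad D\ge1.
$$
Its eigenvalues outside $[-1,1]$ correspond to the zeros in $\bD$ of a perturbation determinant $\Delta$ with $\Delta(0)=1$. This function satisfies \eqref{gevrey} with $a_\Delta\asymp1$ and $\log a'_\Delta=O(D)$; see \cite{GoEg} and \cite[Section 1.2]{BFV}. So there are at most $\exp(c\sqrt D)$ such eigenvalues if $\gamma=1/2$, and at most $c_\gamma D^{\gamma/(2\gamma-1)}$ if $1/2<\gamma<1$. This application is due to \cite{BFV}, as are examples showing that Theorem~\ref{main1} is almost sharp for $\beta=0$. Neither is used or revisited below.

\subsection{Plan of the paper}

In Section~\ref{relations} we turn the zeros of $f$ into a family of linear relations between its Taylor coefficients. Theorem~\ref{weighted} is proved in Section~\ref{propagation}. In Section~\ref{classes} we deduce Theorems~\ref{main} and~\ref{main1}.

\section{Linear relations between the Taylor coefficients}\label{relations}

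Let $f(0)\ne0$, and let $\hat f(n)$ decay faster than every power of $n$. Let $z_1,\dots,z_N$ be zeros of $f$ in $\overline\bD$, each listed no more often than its multiplicity. For $s\in\bC$ set
\begin{equation}\label{R}
R_s(z)=\prod_{j=1}^N\Bigl(1-\frac{s^2/N}{1-z_jz}\Bigr)=\sum_{n\ge0}q_n(s)z^n,\qquad z\in\bD.
\end{equation}
Each $q_n$ is a polynomial in $s$.

\begin{lemma}\label{identity}
For every $s\in\bC$ we have $\sum_{n\ge0}\hat f(n)q_n(s)=f(0)$.
\end{lemma}

\begin{proof}
Since no $z_j$ is zero, the rational function $R_s-1$ vanishes at infinity. It is therefore a linear combination of the fractions
$$
\frac1{(1-\zeta z)^{l+1}}=\sum_{n\ge0}\binom{n+l}{l}\zeta^nz^n,\qquad l\ge0,
$$
where $\zeta$ occurs at least $l+1$ times among the $z_j$. For each of them,
\[
\sum_{n\ge0}\hat f(n)\binom{n+l}{l}\zeta^n=\frac1{l!}\,(z^lf)^{(l)}(\zeta)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{size}
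For all $n\ge0$ and $T\ge2$ we have
\begin{align}
\log|q_n(s)|&\le\frac nT+2T|s|^2,&& s\in\bC,\label{crude}\\
\log|q_n(s)|&\le\frac nT+4T(\im s)^2-\frac{|s|^2}2,&& 2T|s|^2\le N.\label{fine}
\end{align}
\end{lemma}

\begin{proof}
Put $r=\sqrt{1-1/T}$ and $v=Ts^2/N$. If $|w|\le r$, then
$$
r^2|1-w|^2-|w-r^2|^2=(1-r^2)(r^2-|w|^2)\ge0,
$$
and so
$$
\Bigl|\frac1{1-w}-T\Bigr|=T\,\frac{|w-r^2|}{|1-w|}\le Tr\le T-\frac12.
$$
Taking $w=z_jz$, we see that on the circle $|z|=r$ every factor in \eqref{R} has modulus at most
$$
Q=|1-v|+|v|-\frac{|s|^2}{2N}.
$$
Since $r^{-2}\le1+2/T\le e^{2/T}$, Cauchy's inequality gives
$$
|q_n(s)|\le r^{-n}Q^N\le\exp\bigl(n/T+N(Q-1)\bigr).
$$
Now \eqref{crude} follows from $Q-1\le2|v|$. If $|v|\le1/2$, then
$$
|1-v|+|v|-1=\frac{2(|v|-\re v)}{|1-v|+1-|v|}\le2(|v|-\re v)=\frac{4T(\im s)^2}N,
$$
which gives \eqref{fine}.
\end{proof}

\section{Propagation of smallness. Proof of Theorem~\ref{weighted}}\label{propagation}

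\subsection{Choice of parameters}

We normalize $f(0)=1$. Decreasing $h$, we may round $k=\sqrt A/h$ up to a positive integer; this preserves \eqref{weight} and affects only the constant $C$. In particular, $h^2\le A\le B$. For $x\ge0$ put $T_x=2+2\sqrt x/h$, so that
\begin{equation}\label{Tx}
\frac x{T_x}\le\frac{h\sqrt x}2,\qquad h^2T_x\le2B+2h\sqrt x.
\end{equation}
Define the real number $m$ by
$$
h\sqrt m=20\cdot2^{32k}B.
$$
Since $18AT_m=36A+36k^2h\sqrt m\le CBe^{Ck}$, it suffices to show that $N_f<18AT_m$.

Suppose not. Choose $N\ge18AT_m$ zeros of $f$ and form the polynomials $q_n$. Then \eqref{fine} is available whenever $2\le T\le T_m$ and $|s|\le3\sqrt A$. By Lemma~\ref{identity},
\begin{equation}\label{G}
G(s):=1-\sum_{n\le m}\hat f(n)q_n(s)=\sum_{n>m}\hat f(n)q_n(s).
\end{equation}

\subsection{Three estimates for the polynomial $G$}

In each of them we bound $|q_n|$ by a multiple of $e^{p(n)}$ and sum using \eqref{norm}.

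First let $|s|\le h/4$ and $n>m$. By \eqref{crude} with $T=T_n$, \eqref{Tx} and \eqref{weight},
$$
\log|q_n(s)|\le\frac34h\sqrt n+\frac B4\le p(n)+2B-\frac{h\sqrt m}4.
$$
The second expression in \eqref{G} gives
\begin{equation}\label{small}
|G(s)|\le e^{3B-h\sqrt m/4},\qquad|s|\le h/4.
\end{equation}

Next let $|s|\le3\sqrt A$, $|\im s|\le h/4$ and $n\le m$. Using \eqref{fine} with $T=T_n$, we find in the same way that
$$
\log|q_n(s)|\le h\sqrt n+\frac B2\le p(n)+\frac{3B}2.
$$
The first expression in \eqref{G} gives
\begin{equation}\label{bounded}
|G(s)|\le1+e^{5B/2}\le e^{3B},\qquad|s|\le3\sqrt A,\quad|\im s|\le h/4.
\end{equation}

Finally, $m/T_m\le h\sqrt m/2\le h\sqrt m-B\le p(m)$. As $p$ is concave and $p(0)\ge0$, it follows that $n/T_m\le p(n)$ for all $n\le m$. For these $n$, \eqref{fine} with $T=T_m$ yields $\log|q_n(2\sqrt A)|\le p(n)-2A$. Hence
\begin{equation}\label{large}
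|G(2\sqrt A)|\ge1-e^{-A}\ge e^{-B}.
\end{equation}

\subsection{A chain of discs and conclusion}

Put $\delta=h/16$, so that $2\sqrt A=32k\delta$, and let
$$
M_j(r)=e^{-3B}\max_{|s-j\delta|\le r}|G(s)|,\qquad0\le j\le32k.
$$
By \eqref{bounded}, $M_j(4\delta)\le1$. An inclusion of discs and Hadamard's three circles theorem give
$$
M_{j+1}(\delta)^2\le M_j(2\delta)^2\le M_j(\delta)M_j(4\delta)\le M_j(\delta).
$$
We apply this $32k$ times and use \eqref{large} and \eqref{small} at the two ends:
$$
-4B\le\log M_{32k}(\delta)\le2^{-32k}\log M_0(\delta)\le-2^{-32k}\,\frac{h\sqrt m}4=-5B.
$$
This contradiction proves Theorem~\ref{weighted}.\qed

\section{Estimating the number of zeros in Gevrey classes}\label{classes}

\subsection{A bound with a free parameter}

Let $f$ be as in Theorem~\ref{main} and take $p(x)=\frac12(x/d)^\gamma$, so that $|\hat f(n)|\le a'_fe^{-2p(n)}$. We have $\exp(t^\gamma/2)\ge t^2/384$ for all $t>0$. Indeed, this is clear for $t\le1$, and for $t\ge1$ the left side is at least $(\sqrt t/2)^4/4!$. Therefore
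\begin{align*}
\sum_{n\ge0}|\hat f(n)|e^{p(n)}&\le|f(0)|+384\,a'_fd^2\sum_{n\ge1}n^{-2}\\
&\le(1+768e^{A'})|f(0)|\le e^{8A'}|f(0)|.
\end{align*}
Put $\sigma=\beta/(1+\beta)=2-1/\gamma$. Given $B\ge A'$, let $h=\frac12\sqrt{B^\sigma/d}$. Then
$$
2h\sqrt x=B^{\sigma/2}\bigl(2p(x)\bigr)^{1-\sigma/2}\le B+2p(x).
$$
So Theorem~\ref{weighted} applies with $8A'$ and $8B$ in place of $A$ and $B$. With a new absolute constant $C\ge1$, it gives
\begin{equation}\label{free}
N_f\le CB\exp\bigl(C\sqrt{A'd/B^{\sigma}}\bigr)\qquad\text{for every }B\ge A'.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}

We make three choices of $B$ in \eqref{free}, and use the inequality $t\le e^{\sqrt t}$, valid for $t\ge0$.

The choice $B=A'\ge1$ gives $N_f\le CA'\exp(C\sqrt{A'd})$. This implies (a) and \eqref{b2}, because
$$
A'd\le\min(A'd,1)e^{\sqrt{A'd}},\qquad
A'd^{1+\beta}\le(A'd)^{1+\beta}\le e^{(1+\beta)\sqrt{A'd}}.
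$$

Now let $\beta>0$. The choice
$$
B=A'+(A'd)^{1/\sigma}=A'\bigl(1+(A'd^{1+\beta})^{1/\beta}\bigr)
$$
gives $N_f\le Ce^CB$, which is \eqref{b1}.

The choice $B=\max\bigl(A',(A'd\beta^2)^{1/\sigma}\bigr)$ gives $N_f\le Ce^{C/\beta}B$. Writing $X=A'd^{1+\beta}\beta^2$, we have
$$
Bd^{1+\beta}=\max(\beta^{-2}X,X^{1/\sigma})\le e^{1/\beta}\max(X^{1/\sigma},1).
$$
Since $C\le C^{\beta_0/\beta}$, this proves \eqref{b3}.\qed

\subsection{Proof of Theorem~\ref{main1}}

Here $d\asymp1$. After enlarging $a'_f$ by a bounded factor we have $A\le A'=O(A)$. The first line of the assertion then follows from (a) and \eqref{b2}. The second follows from \eqref{b3}, because a bounded factor raised to the power $(1+\beta)/\beta$ is absorbed by $e^{c/\beta}$.\qed

\begin{remark}
In \cite{BFV}, Theorem~\ref{main1} is also phrased for the class $\mathfrak C_\beta$ of Cauchy transforms, with respect to area measure $m_2$,
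$$
f(z)=\frac1\pi\int_{1<|\zeta|<2}\frac{\varphi(\zeta)}{z-\zeta}\,dm_2(\zeta),
$$
where $|\varphi(\zeta)|\le d'_f\exp\bigl(-(d_f(|\zeta|-1))^{-1-\beta}\bigr)$. This version follows too, since such functions satisfy \eqref{gevrey}. Indeed, expanding the kernel gives
$$
|\hat f(n)|\le3d'_f\sup_{0<x<1}\exp\Bigl(-(d_fx)^{-1-\beta}-\frac{nx}2\Bigr)
\le3d'_f\exp\Bigl(-\frac12(n/d_f)^\gamma\Bigr),
$$
because $(n/d_f)^\gamma$ is the geometric mean of $(d_fx)^{-1-\beta}$ and $nx$ with weights $1-\gamma$ and $\gamma$.
\end{remark}

\end{document}
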